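\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\ans}{\mathsf{ans}}
\newcommand{\cnf}{\mathsf{cnf}}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\ox}{\overline{x}}
\newcommand{\os}{\overline{\sigma}}
\renewcommand{\paragraph}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}
\title{Correctness of Synthesis in Saturation\\ via the First False Clause}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Synthesis in Saturation via the First False Clause}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the main result of Hozzov\'a, Kov\'acs, Norman and
Voronkov on program synthesis in saturation: with any sound inference system,
their algorithm returns a correct and computable program. For a given input, we
let the answer predicate hold of exactly the correct outputs. The first false
clause of the refutation then marks the branch that the program takes, and its
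premise says that this branch is correct. The proof transforms no derivations
and needs no intermediate programs with conditions. The same interpretation
gives their theorem on the semantics of answer literals directly.
\end{abstract}

\section{Introduction}

Deductive synthesis reads a program off a proof that its specification can be
met~\cite{MW80}. Hozzov\'a, Kov\'acs, Norman and Voronkov~\cite{HKNV} carry
this out inside a saturation-based prover. For a specification
$\forall\ox.\exists y.F[\ox,y]$, their algorithm saturates the clauses of
$\lnot F[\os,y]\lor\ans(y)$, where the constants $\os$ stand for the input.
On obtaining $C\lor\ans(r)$ with $C$ ground and $C,r$ computable, it stores the
branch $\kw{if}\ \lnot C\ \kw{then}\ r$, deletes the answer literal and goes on
with $C$. When the empty clause appears, the stored branches are nested into a
program. Their main result is that this program is correct whenever the
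inference system is sound.

Deleting a literal is not a sound inference, so the result needs an argument.
The one in~\cite{HKNV} has three stages.\footnote{Numbers of results
in~\cite{HKNV} refer to its extended version.} Theorem~1 there passes from a
derived clause $C\lor\ans(r)$ to $C\lor F[\os,r]$. Its proof drops the ordering
and selection constraints of the calculus, rewrites the derivation with a
disequality in place of $\ans$, and splits on whether the rewritten input is
true. Corollary~2 applies this to each stored branch, with earlier branch
conditions as assumptions. Corollary~3 joins the branches, given that their
conditions cover all inputs. In this paper we replace the three stages by one
argument.

\paragraph{The proof in a nutshell.}
Fix an input and let $\ans$ hold of exactly the correct outputs. The initial
clauses are then true and the empty clause is false, so the run has a first
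false clause. Sound inferences preserve truth, so this clause is some $C$
obtained from a true clause $C\lor\ans(r)$ by deletion. Hence $r$ is a correct
output. The program also looks for the first false $C$, and so it returns~$r$.

\paragraph{Contributions.}
We prove the following, without using any result
of~\cite{HKNV}.\footnote{The proofs are in Appendix~\ref{app:proofs}.}
\begin{itemize}
\item[$\bullet$] The semantics theorem of~\cite{HKNV}, for the derivation as it
  stands and with no case distinction (Theorem~\ref{thm:sem}).
\item[$\bullet$] Correctness of the whole synthesis algorithm, by a direct
  argument that does not go through the semantics theorem
  (Theorem~\ref{thm:main}). The argument also justifies discarding unused
  branches, and branches that return a variable (Corollary~\ref{cor:omit}).
\end{itemize}
Both ingredients have precedents. Reading the answer literal as the query is
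classical~\cite{LN71,Kunen96}, and we claim no new idea for
Theorem~\ref{thm:sem} on its own. Scanning a refutation for a false line is
familiar from strategy extraction for quantified Boolean
formulas~\cite{BJ12,BBC16}. Our contribution is to combine the two in the proof
of Theorem~\ref{thm:main}, so that the branches need not be verified one by
one, nor shown separately to cover all inputs.

\section{Preliminaries}

We work in multi-sorted first-order logic with equality $\simeq$. If there is a
background theory, all interpretations are models of it. A formula is
\emph{true} in an interpretation if it holds under every variable assignment,
and \emph{false} otherwise. The empty clause $\square$ is always false. We
write $G_1,\dots,G_p\vdash H_1,H_2$ if $H_1\lor H_2$ is true in every
interpretation in which $G_1,\dots,G_p$ are true. The term
$\kw{if}\ G\ \kw{then}\ s\ \kw{else}\ t$ has the value of $s$ where $G$ holds,
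and that of $t$ elsewhere. Substitution avoids capture of variables.

\subsection{Specifications and Programs}

We fix a \emph{specification}
\begin{equation}\label{eq:spec}
A_1\land\dots\land A_n\rightarrow\forall\ox.\exists y.F[\ox,y],
\end{equation}
where the $A_i$ are closed and the free variables of $F$ are among $\ox,y$.
Some symbols are designated as \emph{computable}. An expression is computable
if it uses only these symbols, variables, connectives and conditionals. A
\emph{program} for~\eqref{eq:spec} is a computable term $P[\ox]$ such that
$F[\ox,P[\ox]]$ is true in every model of $A_1,\dots,A_n$. If $P$ has variables
other than $\ox$, it must thus be correct for all their values.

\subsection{Saturation with Answer Literals}

Let $\os$ be fresh constants and $\ans$ a fresh predicate. The set $S$ of
\emph{initial clauses} is the clausal form of
\begin{equation}\label{eq:init}
A_1\land\dots\land A_n\land\forall y.(\lnot F[\os,y]\lor\ans(y)).
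\end{equation}
Clausification may introduce further fresh symbols, namely Skolem functions and
names for subformulas, which we call \emph{auxiliary}. The constants $\os$ are
computable, while $\ans$ and the auxiliary symbols are not. We use one standard
property of the clausal form $\cnf(G)$ of a closed formula $G$ (see
e.g.~\cite{NW01}):
\begin{quote}
(CNF) Every model of $G$ becomes a model of $\cnf(G)$ after a suitable choice
of values for the auxiliary symbols.
\end{quote}
Indeed, Skolem functions can pick witnesses, and each name can take the truth
value of the subformula it names.

An inference system $\mathcal I$ is \emph{sound} if the conclusion of each
inference is true in every interpretation in which its premises are true. A
\emph{derivation} from a set of clauses is a finite sequence of clauses, each
of which belongs to the set or follows from earlier ones by an inference of
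$\mathcal I$.

A \emph{run} is defined like a derivation from $S$, except that a clause may
also be obtained from an earlier one by the step
\[
\frac{C\lor\ans(r)}{C}\qquad\text{where $C$ is ground and $C,r$ are computable.}
\]
We call this step a \emph{removal} with \emph{answer} $r$. The clauses produced
by Algorithm~1 of~\cite{HKNV}, listed in order, form a run. Its lines 7--10 are
the removals, and computability of $r$ is required there of the inference
system.

\section{Illustrative Example}

\begin{example}
Over the integers, let $F[x_1,x_2,y]$ be
$y\geq x_1\land y\geq x_2\land(y\simeq x_1\lor y\simeq x_2)$. This is the
specification of the maximum, also used in~\cite{HKNV}. The following is a run.
\begin{enumerate}
\item $y<\sigma_1\lor y<\sigma_2\lor y\not\simeq\sigma_1\lor\ans(y)$
  \hfill[initial]
\item $y<\sigma_1\lor y<\sigma_2\lor y\not\simeq\sigma_2\lor\ans(y)$
  \hfill[initial]
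\item $\sigma_1<\sigma_2\lor\ans(\sigma_1)$ \hfill[from 1, with $y:=\sigma_1$]
\item $\sigma_1<\sigma_2$ \hfill[removal from 3]
\item $\ans(\sigma_2)$ \hfill[from 2 and 4, with $y:=\sigma_2$]
\item $\square$ \hfill[removal from 5]
\end{enumerate}
It yields the program
$\kw{if}\ \lnot(x_1<x_2)\ \kw{then}\ x_1\ \kw{else}\ x_2$.

For the input $(5,3)$, let $\ans$ hold only of $5$. The first false clause is
clause~4. Its premise is true, so $\sigma_1$ is a correct output, and this is
what the program returns. Clause~5 is false as well, but the program never
reaches its branch. For the input $(3,5)$, again let $\ans$ hold only of $5$.
Now the first false clause is clause~6, and the program returns the answer
$\sigma_2$ of that removal.
\end{example}

\section{Program Correctness with Answer Literals}

All our results come from one construction. Let $I$ be a model of
$A_1,\dots,A_n$. Reinterpret $\ans$ as the set of those $d$ such that
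$F[\os,y]$ holds in $I$ when $y$ has the value $d$. Since $\ans$ is fresh, this
makes~\eqref{eq:init} true. Then choose the auxiliary symbols by (CNF). We
denote the resulting interpretation by $I^*$. By construction:
\begin{enumerate}
\item[(a)] every clause of $S$ is true in $I^*$;
\item[(b)] in $I^*$, the formulas $\ans(r)$ and $F[\os,r]$ have the same truth
  value, for every term $r$ of the output sort and every assignment;
\item[(c)] $I^*$ and $I$ differ only on $\ans$ and the auxiliary symbols.
\end{enumerate}

\subsection{From Answer Literals to Witnesses}

We begin with derivations, which have no removals. The next result is Theorem~1
of~\cite{HKNV}, with its implicit conditions on fresh symbols written out.

\newcommand{\thmsem}{\textnormal{\textbf{[Meaning of Derived Clauses]}}
Let $C,C_1,\dots,C_m$ be clauses and $r$ a term, none of them containing $\ans$
or an auxiliary symbol. If $C\lor\ans(r)$ is derived from
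$S\cup\{C_1,\dots,C_m\}$ in a sound inference system, then
\[A_1,\dots,A_n,C_1,\dots,C_m\vdash C,F[\os,r].\]}
\begin{theorem}\label{thm:sem}\thmsem\end{theorem}

Here $C$ and $r$ need not be ground, and they may share variables.

\begin{remark}
The condition on auxiliary symbols does not weaken the result. The proof
in~\cite{HKNV} treats a formula and its clausal form as equivalent. Under that
convention $I^*$ has to change only $\ans$, and our proof works with auxiliary
symbols allowed everywhere. Without the convention some such condition is
necessary. For $F[y]=\forall z.p(y,z)$, the initial clause is
$\lnot p(y,f(y))\lor\ans(y)$. Yet $\lnot p(y,f(y))\lor F[y]$ is false on a
two-element domain where $p$ is equality and $f$ is the identity. Computable
clauses and terms always meet the condition.
\end{remark}

\subsection{From Refutations to Programs}

We now state the correctness of the synthesis algorithm. We write $E[\ox]$ for
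the result of replacing $\os$ by $\ox$ in an expression $E=E[\os]$.

\newcommand{\thmmain}{\textnormal{\textbf{[Correctness of Synthesis]}}
Consider a run that uses a sound inference system and ends in $\square$. Let
its removals, in order, have conclusions $C_1,\dots,C_k$ and answers
$r_1,\dots,r_k$, where $k\geq1$. Then
\begin{align*}
P[\ox]:={}&\kw{if}\ \lnot C_1[\ox]\ \kw{then}\ r_1[\ox]\ \kw{else}\ \cdots\\
&\kw{if}\ \lnot C_{k-1}[\ox]\ \kw{then}\ r_{k-1}[\ox]\ \kw{else}\ r_k[\ox]
\end{align*}
is a program for~\eqref{eq:spec}.}
\begin{theorem}\label{thm:main}\thmmain\end{theorem}

Algorithm~1 of~\cite{HKNV} keeps only the removals that contribute to the
derivation of $\square$. This needs no further argument: $\square$ and its
ancestors form a run themselves, and we apply Theorem~\ref{thm:main} to that
run. The implementation in~\cite{HKNV} also discards branches whose answer is a
variable. The next result covers this step, and the case $k=0$.

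\newcommand{\coromit}{\textnormal{\textbf{[Omitting Branches]}}
Theorem~\ref{thm:main} still holds if removals whose answer is a variable are
left out when forming $P$. If no removal remains, or the run has none, then
every computable term of the output sort is a program for~\eqref{eq:spec}.}
\begin{corollary}\label{cor:omit}\coromit\end{corollary}

\begin{remark}
We do not need the two intermediate results of~\cite{HKNV}, but both are quickly
recovered. Suppose that the clauses $C,C_1,\dots,C_m$ of Theorem~\ref{thm:sem}
are ground and computable, and that $r$ is computable. As $\os$ is fresh, the
theorem shows that $r[\ox]$ is a correct output on every input satisfying
$C_1[\ox]\land\dots\land C_m[\ox]\land\lnot C[\ox]$. This is their Corollary~2.
Their Corollary~3 assumes that each $r_i$ is correct where
$C_1\land\dots\land C_{i-1}\land\lnot C_i$ holds, and that no input in a model
of $A_1,\dots,A_n$ satisfies all of $C_1,\dots,C_k$. On each input there is
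then a least $i$ for which $C_i$ fails, and $P$ returns the correct
output~$r_i$.
\end{remark}

\section{Related Work}

Answer literals are due to Green~\cite{Green69}. Luckham and
Nilsson~\cite{LN71} extract answers by turning the clauses of the negated query
into tautologies, which is the syntactic counterpart of reading $\ans$ as $F$.
Kunen~\cite{Kunen96} gives a semantics of answer literals that is independent
of the proof procedure. Theorem~\ref{thm:sem} is this classical reading,
applied to clauses that also have other literals.

Conditional answers can be built inside the inference rules, as
in~\cite{MW80,Tammet95} and in the extended superposition calculus
of~\cite{HKNV}. Hajdu, Hozzov\'a, Kov\'acs and Wagner~\cite{HHKW26} take
$C\lor F[\os,r]$ as the definition of the meaning of a clause $C$ with answer
$r$. They prove a revised calculus sound for this semantics, and complete for
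realizable specifications. Their program is the answer attached to the empty
clause. Theorem~\ref{thm:main} concerns programs assembled from removals, and
holds for any sound calculus.

The closest precedent for our treatment of removals lies in quantified Boolean
formulas. There, universal reduction deletes a literal from a clause, and the
reduction steps of a refutation, read in order, give a winning strategy in the
form of a decision list. This goes back to Balabanov and Jiang~\cite{BJ12}. It
was extended to other proof systems by Beyersdorff, Bonacina and
Chew~\cite{BBC16} and by Mengel and Slivovsky~\cite{MS21}. Under $I^*$,
removals play the role of reductions, and $P$ is the decision list.

\section{Conclusions}

Once the answer predicate denotes the correct outputs, a synthesized program
can be seen as a search for the first false clause of its own refutation. This
gives the correctness of saturation-based synthesis in a few lines. As in the
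original result, soundness of the inference system is a hypothesis. We have not
addressed completeness or the synthesis of recursive programs.

\begin{thebibliography}{11}

\bibitem{BJ12}
Balabanov, V., Jiang, J.H.R.: Unified QBF certification and its applications.
Formal Methods in System Design \textbf{41}(1), 45--65 (2012)

\bibitem{BBC16}
Beyersdorff, O., Bonacina, I., Chew, L.: Lower bounds: from circuits to QBF
proof systems. In: ITCS (2016). Also ECCC Report TR15-133

\bibitem{Green69}
Green, C.: Theorem-proving by resolution as a basis for question-answering
systems. Machine Intelligence \textbf{4}, 183--205 (1969)

\bibitem{HHKW26}
Hajdu, M., Hozzov\'a, P., Kov\'acs, L., Wagner, E.M.: Completeness of synthesis
under realizability assumptions using superposition. arXiv:2605.19683 (2026)

\bibitem{HKNV}
Hozzov\'a, P., Kov\'acs, L., Norman, C., Voronkov, A.: Program synthesis in
saturation. In: CADE-29 (2023). Extended version: arXiv:2402.18962

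\bibitem{Kunen96}
Kunen, K.: The semantics of answer literals. Journal of Automated Reasoning
\textbf{17}(1), 83--95 (1996)

\bibitem{LN71}
Luckham, D., Nilsson, N.J.: Extracting information from resolution proof trees.
Artificial Intelligence \textbf{2}, 27--54 (1971)

\bibitem{MW80}
Manna, Z., Waldinger, R.: A deductive approach to program synthesis. ACM
Transactions on Programming Languages and Systems \textbf{2}(1), 90--121 (1980)

\bibitem{MS21}
Mengel, S., Slivovsky, F.: Proof complexity of symbolic QBF reasoning.
arXiv:2104.02563 (2021)

\bibitem{NW01}
Nonnengart, A., Weidenbach, C.: Computing small clause normal forms. In:
Handbook of Automated Reasoning, vol.~I, pp. 335--367 (2001)

\bibitem{Tammet95}
Tammet, T.: Completeness of resolution for definite answers with case analysis.
In: CSL 1994. LNCS, vol.~933 (1995)

\end{thebibliography}

\appendix
\section{Proofs}\label{app:proofs}
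\setcounter{theorem}{0}
\setcounter{corollary}{0}

\begin{theorem}\thmsem\end{theorem}
\begin{proof}
Let $I$ be a model of $A_1,\dots,A_n,C_1,\dots,C_m$. By (a) and (c), all
clauses of $S\cup\{C_1,\dots,C_m\}$ are true in $I^*$. By soundness, so is
$C\lor\ans(r)$. Hence $C\lor F[\os,r]$ is true in $I^*$ by (b), and in $I$
by~(c). \qed
\end{proof}

\begin{theorem}\thmmain\end{theorem}
\begin{proof}
The term $P$ is computable because all $C_i$ and $r_i$ are. Let $I$ be a model
of $A_1,\dots,A_n$ and $v$ an assignment. As the constants $\os$ are fresh, we
may assume that $I$ gives them the values $v(\ox)$. By (c), it then suffices to
show that $F[\os,P[\os]]$ holds in $I^*$ under $v$.

The run ends in $\square$, so it has a first clause that is false in $I^*$.
This clause is not initial, by (a), and it is not the conclusion of an
inference, by soundness. It is therefore the conclusion $C_i$ of the $i$-th
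removal, for some~$i$.

The clauses $C_1,\dots,C_{i-1}$ and $C_i\lor\ans(r_i)$ occur earlier, so they
are true. The clause $C_i$ is ground and false, so it fails under every
assignment. Thus $P[\os]$ has the value of $r_i$, and $\ans(r_i)$ is true. By
(b), $F[\os,P[\os]]$ holds. \qed
\end{proof}

\begin{corollary}\coromit\end{corollary}
\begin{proof}
Take $I$, $v$ and $i$ as in the previous proof. If the $i$-th removal is kept,
then $C_i$ is the first false clause among the kept conclusions, and $P[\os]$
still has the value of $r_i$. If it is left out, then $r_i$ is a variable. Since
$\ans(r_i)$ is true, (b) shows that every value is a correct output. Finally,
if the run has no removal, then no such $i$ can exist. So $A_1,\dots,A_n$ have
no model, and the claim holds vacuously. \qed
\end{proof}

\end{document}
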